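# Quantum limitations at every locality for maximum cut on high-girth graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

The maximum cut of a random $D$-regular graph has value $1/2+(P_*+o_D(1))/\sqrt D$, where $P_*\approx0.7632$. Barak and Marwaha proved that one-local algorithms, quantum or classical, cannot beat $1/2+1/\sqrt{2D}$. They left larger locality open.

1. We prove that for **every** $k$ and all large $D$, $k$-local algorithms with unbiased output bits cut at most $1/2+(P_*-c/k^3)/\sqrt D$ on almost all $D$-regular graphs, where $c>0$ is an absolute constant. The gates may depend arbitrarily on the graph. For symmetric algorithms, such as the depth-$k$ QAOA, the bound holds on every $D$-regular graph of girth greater than $2k+1$.

2. On every regular graph of sufficiently large girth, the coefficient of $1/\sqrt D$ is at most $\cos(\pi/(k+2))+o(1)$. This lowers the one-local constant from $1/\sqrt2$ to $1/2$, and gives $1/\sqrt2$ for two-local algorithms.

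Both results use only the fact that distant sets of output bits are independent.

## 1 Introduction

A shallow quantum circuit whose gates follow the edges of a graph is a local algorithm: after $k$ layers, the output at a vertex depends only on the ball of radius $k$ around it. The best-known example is the Quantum Approximate Optimization Algorithm, $\mathrm{QAOA}_k$ [FGG14]. Noise limits the depth of such circuits, so it matters how much accuracy a given depth can buy.

Maximum cut on $D$-regular graphs is the standard test case. Write the expected fraction of cut edges as $1/2+C/\sqrt D$. On a random regular graph the optimal $C$ tends, as $D$ grows, to the Parisi constant $P_*$ [DMS17]. Barak and Marwaha [BM21] showed that one-local algorithms have $C\le1/\sqrt2<P_*$ at girth at least 6. They listed the extension to $k>1$ among their most immediate open problems.

**Question.** Does every fixed locality $k$ leave a gap to $P_*$? If so, how fast can the gap close?

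### 1.1 Our results

We show that there is always a gap, and that it closes at most polynomially fast. As in [BM21], each output bit is assumed to be unbiased. Call a $k$-local algorithm *symmetric* if its expected value is the same on all $D$-regular graphs of girth greater than $2k+1$. This includes $\mathrm{QAOA}_k$ with any fixed angles.

**Theorem 1 (Limitations at every locality, informal).** *There is an absolute constant $c>0$ such that, for every $k$ and all $D$ large in terms of $k$, every $k$-local quantum or classical algorithm has value at most*
$$\frac12+\frac{P_*-c/k^3}{\sqrt D}$$
*on almost all $D$-regular graphs. For symmetric algorithms this holds on every $D$-regular graph of girth greater than $2k+1$.*

Thus coming within $\epsilon/\sqrt D$ of the optimum at large degree takes $\Omega(\epsilon^{-1/3})$ layers, whatever the qudit dimension and the gates. For small $k$ we also obtain explicit constants.

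**Theorem 2 (Explicit constants, informal).** *On every $D$-regular graph, a $k$-local algorithm has $C\le\cos(\pi/(k+2))+o(1)$, where the error vanishes as the girth grows.*

For $k=1$ this gives $1/2$ in place of $1/\sqrt2$, at the price of a larger girth than [BM21] require. For $k\ge3$ it is weaker than $P_*$, so Theorem 1 needs other ideas.

**Our techniques.** We show that a nearly optimal distribution must put more weight near the edge of the spectrum than locality allows. Let $q$ be small.

- Locality makes the spectral density of the output a polynomial of degree $2k$. Its mass within $O(q^4)$ of the edge is therefore $O(k^3q^6)$ (Section 2).
- Locality also yields many typical outputs whose pairwise overlaps are all of order $q$. We prove this by a rate–distortion argument (Section 3).
- If these outputs are within $q^5$ of optimal, their average has mass $\Omega(q)$ within $O(q^4)$ of the edge. We prove this for the Sherrington–Kirkpatrick (SK) model (Section 4) and transfer it to graphs (Section 5).

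Together these force $q^5=\Omega(k^{-3})$.

### 1.2 Related works

**Algorithms.** Hastings [Has19] and Marwaha [Mar21] compared $\mathrm{QAOA}_1$ and $\mathrm{QAOA}_2$ with classical local algorithms. Basso et al. [BFM+22] evaluated the QAOA at higher depth and conjectured that it tends to $P_*$. A recent preprint [OAI26b] gives a proof of this convergence, without a rate. Classical local algorithms approach $P_*$ if the Parisi minimizer has full support [EMS21]. That property has now been established by Chen [Che26], building on Lopatto [Lop26], and also in [OAI26a]. So the gap in Theorem 1 must tend to zero with $k$.

**Limitations.** The overlap gap property obstructs local classical and quantum algorithms on hypergraph problems [CGPR19, CLSS21, AM22, CHM23]. It gives no obstruction here, because the SK model has no overlap gap. We know of no earlier bound below $P_*$ for general $k$-local quantum algorithms with $k\ge2$.

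**Tools.** Studying many replicas through their average is an idea of Subag [Sub18], and we use the resulting TAP bound of Chen, Panchenko and Subag [CPS19]. Claim 7 is a form of a result of Montanari and Zhou [MZ22], which we prove with a symmetrization of Schechtman [Sch89]. Our transfer to sparse graphs adapts the Lindeberg method [Cha06] and the comparison of [DMS17] to max–min problems. The tridiagonal matrix behind Theorem 2 also appears in the vector algorithm of Thompson, Parekh and Marwaha [TPM21].

### 1.3 Discussion: depth and accuracy

We do not claim that the exponent 3 is optimal. Numerical studies suggest a gap of about $k^{-0.88}$ [BKL+25] or $(\log k)/k$ [SM26] for the QAOA. For the SK model, $O(1/\epsilon)$ matrix–vector products suffice classically [HCKO26]. Theorem 1 rules out a superpolynomial improvement on these rates by any local quantum circuit.

The exponent 3 uses the full-support theorem of the preprint [Che26]. Without that theorem, the same proof gives a gap of $c/k^{12}$ (see the remark in Section 5).

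## 2 Classical and quantum $k$-local algorithms are suboptimal

### 2.1 Local distributions

**Definition 1 ([BM21]).** A random vector $X\in\{\pm1\}^N$ on the vertices of a graph is *$k$-local* if $X_S$ and $X_{S'}$ are independent whenever the sets $S$ and $S'$ are at distance greater than $2k$. It is *centered* if $\mathbb EX=0$.

The output of a $k$-local quantum or classical algorithm is $k$-local [BM21, Appendix A].

We use the normalized inner product $\langle x,y\rangle=\frac1N\sum_ix_iy_i$ and its norm $|x|$. For a symmetric matrix $M$, put $H_M(x)=\frac12\langle x,Mx\rangle$. Let $A$ be $-1/\sqrt D$ times the adjacency matrix. The cut $x$ then has value $1/2+H_A(x)/\sqrt D$.

From now on, $C$ and $c$ denote positive absolute constants that may change between lines. "W.h.p." means with probability tending to one as $N\to\infty$, all other parameters being fixed.

**Theorem 3 (Formal version of Theorem 1).** *There is $c>0$ such that for every $k\ge1$ there is $D_0$ with the following property. For $D\ge D_0$, a uniformly random $D$-regular graph on $N$ vertices is w.h.p. such that every centered $k$-local $X$ satisfies*
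$$\mathbb EH_A(X)\le P_*-c/k^3 .$$

A random regular graph has girth greater than $2k+1$ with probability bounded away from zero [Wor99]. Hence some graph of that girth satisfies Theorem 3, which gives the statement about symmetric algorithms.

**Theorem 4 (Formal version of Theorem 2).** *For $k\ge1$, $D\ge3$ and $\epsilon>0$ there is $g$ such that, on every $D$-regular graph of girth at least $g$, every centered $k$-local $X$ satisfies $\mathbb EH_A(X)\le\cos(\pi/(k+2))+\epsilon$.*

### 2.2 Proof of Theorem 4

Let $\sigma$ be the spectral measure of $A$ on the infinite $D$-regular tree, the Kesten–McKay law. Its support is $[-\rho,\rho]$, where $\rho=2\sqrt{1-1/D}$. A sequence of $D$-regular graphs is *locally tree-like* if, for each fixed radius, only $o(N)$ balls of that radius contain a cycle.

**Claim 1.** *Take centered $k$-local distributions on a locally tree-like sequence. There is a polynomial $f$ of degree at most $2k$, with $f\ge0$ on $[-\rho,\rho]$ and $\int f\,d\sigma=1$, such that along a subsequence*
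$$\langle X,\varphi(A)X\rangle\to\int\varphi f\,d\sigma\quad\text{in }L^2\text{, for every polynomial }\varphi .$$

*Proof.* Let $p_d$ be the polynomial of degree $d$ for which $p_d(A)$ is the distance-$d$ matrix of the tree. On the tree, the entry of $\varphi(A)$ at a pair of vertices at distance $d$ is $\varphi_d=\int\varphi p_d\,d\sigma/\int p_d^2\,d\sigma$. The same holds in all but $o(N)$ rows of our graphs. Since $\mathbb EX_uX_v=0$ beyond distance $2k$,
$$\mathbb E\langle X,\varphi(A)X\rangle=\sum_{d\le2k}\varphi_db_d+o(1),\qquad b_d=\frac1N\sum_{\operatorname{dist}(u,v)=d}\mathbb EX_uX_v .$$
Pass to a subsequence on which the bounded numbers $b_d$ converge, and let $f$ be the limit of $\sum_{d\le 2k} b_dp_d/\int p_d^2\,d\sigma$. Taking $\varphi=1$ gives $\int f\,d\sigma=1$. Taking $\varphi$ to be an arbitrary square gives $f\ge0$ on the support.

Finally, $N\langle X,\varphi(A)X\rangle$ is a sum of $O(N)$ bounded terms, each independent of all but $O(1)$ others. So $\langle X,\varphi(A)X\rangle$ has variance $O(1/N)$. ∎

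If Theorem 4 failed, Claim 1 would give an $f$ with $\int\lambda f(\lambda)\,d\sigma>2\cos(\pi/(k+2))$. Gauss quadrature for $\sigma$ with $k+1$ nodes is exact in degree $2k+1$. Its weights are positive and its nodes lie in the support. So this integral is at most the largest node.

The nodes are the eigenvalues of the $(k+1)\times(k+1)$ tridiagonal matrix with zero diagonal and off-diagonal entries $1,\rho/2,\dots,\rho/2$. These entries are at most 1, so the largest eigenvalue is at most $2\cos(\pi/(k+2))$. This contradiction proves Theorem 4. ∎

For Theorem 3 we need one more property of $f$.

**Claim 2.** *For $D\ge3$ and $0<\tau\le1$, we have $\int_{\lambda\ge2-\tau}f\,d\sigma\le Ck^3\tau^{3/2}$.*

*Proof.* In the variable $\lambda=\rho\cos\theta$, the density of $\sigma$ on $[0,\pi]$ is
$$\frac2\pi\sin^2\theta\cdot\frac{D(D-1)}{D^2-4(D-1)\cos^2\theta}.$$
The last factor lies in $[2/3,6]$. So $h(\theta)=f(\rho\cos\theta)\sin^2\theta$ is a nonnegative even trigonometric polynomial of degree at most $2k+2$, with mean at most $C$. Its Fourier coefficients are bounded by its mean, so $|h''|\le Ck^3$.

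Since $h(0)=h'(0)=0$, we get $h(\theta)\le Ck^3\theta^2$. The condition $\lambda\ge2-\tau$ forces $\theta\le C\sqrt\tau$, and integrating gives the claim. ∎

## 3 Local distributions contain replicas at every overlap

**Claim 3.** *Fix $D,k,n\ge1$, $s\in(0,1)$ and $\eta>0$. There is $\epsilon>0$ such that the following holds for large $N$. Let $X$ be centered and $k$-local on an $N$-vertex graph of maximum degree $D$. Then every set $T$ with $\Pr[X\in T]\ge1-\epsilon$ contains points $x^1,\dots,x^n$ with*
$$|\langle x^a,x^b\rangle-s|\le\eta\qquad\text{for all }a\ne b. \tag{1}$$

For $0<r\le1$ define
$$R(r)=\inf I(X;U).$$
Here $I$ is mutual information in nats. The infimum runs over finitely valued random unit vectors $U$, coupled with $X$ so that $\langle X,U\rangle\ge r$ almost surely. The choice $U=X$ shows that $R(r)$ is finite.

Put $r=\sqrt s$ and $\delta=\min(\eta/8,1-r)$. Locality forces $R$ to grow between $r$ and $r+\delta$, while the absence of tuples (1) would keep it flat.

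**Claim 4.** *There is $\kappa=\kappa(D,k,s,\eta)>0$ such that $R(r)\le R(r+\delta)-\kappa N$ for large $N$.*

*Proof.* Let $\langle X,U\rangle\ge r+\delta$ almost surely, and put $\mu=\mathbb E[X\mid U]$. Then $\mathbb E|\mu|^2\ge(\mathbb E\langle\mu,U\rangle)^2\ge s$.

Let $\Delta=(D+1)^{2k}$, which bounds the size of a ball of radius $2k$. Greedily color the vertices with $\Delta$ colors so that equal colors are more than $2k$ apart. Split each color class evenly into $\lceil8\Delta/\delta^2\rceil$ parts. This gives $L_0=\Delta\lceil8\Delta/\delta^2\rceil$ parts, each of size at most $\delta^2N/(4\Delta)$. One part $S$ satisfies $\sum_{v\in S}\mathbb E\mu_v^2\ge sN/L_0$.

Let $O$ be the set of vertices at distance greater than $2k$ from $S$. Obtain $X'$ by keeping $X_O$ and resampling the other coordinates from their law given $X_O$, using fresh randomness. Then $X'$ has the law of $X$. At most $\delta^2N/4$ coordinates change, so $|X'-X|\le\delta$ and $\langle X',U\rangle\ge r$. Hence
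$$R(r)\le I(X';U)=I(X_O;U).$$

By locality, the bits $X_v$ for $v\in S$ are uniform and independent, and $X_S$ is independent of $X_O$. Writing $\operatorname{Ent}$ for entropy and using Pinsker's inequality,
$$I(X;U)-I(X_O;U)\ge I(X_S;U\mid X_O)\ge\sum_{v\in S}\big(\log2-\operatorname{Ent}(X_v\mid U)\big)\ge\frac12\sum_{v\in S}\mathbb E\mu_v^2 .$$
Take $\kappa=s/(2L_0)$ and minimize over $U$. ∎

**Claim 5.** *If $\Pr[X\in T]\ge1-\epsilon$ and $T$ contains no tuple satisfying (1), then $R(r+\delta)\le R(r)+2\epsilon N+O(1)$. The $O(1)$ term depends only on $n,s,\eta,\epsilon$.*

*Proof.* Let $\langle X,U\rangle\ge r$ almost surely. Fix a value $u$ of $U$, and let $\nu$ be the conditional law of $X$. The operator $\Sigma=\mathbb E_\nu[X\langle X,\cdot\rangle]$ is positive semidefinite with trace 1.

Put $\zeta=\epsilon^2\eta^2/(4n^2)$. Let $\mathcal E$ be spanned by $u$ and the eigenvectors of $\Sigma$ with eigenvalue at least $\zeta$, so that $\dim\mathcal E\le1+1/\zeta$. Write $x=x_{\mathcal E}+x_\perp$, and define
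$$Z_u=\{x\in T\cap\operatorname{supp}\nu:\ |x_{\mathcal E}|<r+2\delta\}.$$

We first show that $\nu(Z_u)<\epsilon$. For $x\in Z_u$, the component of $x_{\mathcal E}$ along $u$ is at least $r$. The rest of $x_{\mathcal E}$ has squared norm at most $(r+2\delta)^2-r^2\le4\delta$. Therefore
$$|\langle x_{\mathcal E},y_{\mathcal E}\rangle-s|\le4\delta\le\eta/2\qquad(x,y\in Z_u).$$
The compression of $\Sigma$ to $\mathcal E^\perp$ has norm at most $\zeta$ and trace at most 1. Thus $\mathbb E_{\nu\otimes\nu}\langle x_\perp,y_\perp\rangle^2\le\zeta$.

Suppose $\nu(Z_u)\ge\epsilon$, and draw $n$ independent points from $\nu(\cdot\mid Z_u)$. Each pair has $|\langle x_\perp,y_\perp\rangle|>\eta/2$ with probability at most $4\zeta/(\epsilon^2\eta^2)=1/n^2$. So (1) holds with positive probability, a contradiction.

Now fix a $\delta$-net of the unit sphere of $\mathcal E$ with at most $L_1=(3/\delta)^{1+1/\zeta}$ points. Call an outcome *bad* if $X\notin T$ or $X\in Z_U$. This has probability at most $2\epsilon$. On a bad outcome set $U'=X$. Otherwise $|X_{\mathcal E}|\ge r+2\delta$, and we let $U'$ be the net point nearest to $X_{\mathcal E}/|X_{\mathcal E}|$. In both cases $\langle X,U'\rangle\ge r+\delta$.

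Given $U$, the vector $U'$ is described by one of $L_1+1$ symbols, followed by $N$ more bits on bad outcomes. Hence $I(X;U')\le I(X;U)+\log(L_1+1)+2\epsilon N$. ∎

With $\epsilon=\kappa/4$, the conclusions of Claims 4 and 5 are incompatible for large $N$. This proves Claim 3. ∎

## 4 Averages of near-optimal replicas lie at the spectral edge

Let $W$ be an $N\times N$ GOE matrix with off-diagonal variance $1/N$ and diagonal variance $2/N$. Its spectral edge is 2.

### 4.1 Facts about the SK model

Let $\gamma$ be the minimizer in the zero-temperature Parisi formula [AC17]. It is nonnegative and nondecreasing on $[0,1)$, and
$$P_*=\Phi(0,0)-\frac12\int_0^1t\gamma(t)\,dt,\qquad \Phi_t+\tfrac12\big(\Phi_{xx}+\gamma\Phi_x^2\big)=0,\qquad\Phi(1,x)=|x| .$$
Let $B_t$ be Brownian motion, and let $dY_t=\gamma(t)\Phi_x(t,Y_t)\,dt+dB_t$ with $Y_0=0$. We use three known results.

**(F1)** For $t\le1/2$, the function $\Phi(t,\cdot)$ is even and smooth, and its derivatives of orders one to four are uniformly bounded. Also $\Phi_{xxx}\le0$ for $x>0$. See [CHL18] and [Che26, Lemmas 3.1, 3.3 and 3.4].

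**(F2)** We have $\gamma(t)\le Ct$ for $t\le1/2$, and $\mathbb E\Phi_x(t,Y_t)^2=t$ for all $t<1$. Indeed, $\gamma$ is smooth on $[0,1)$, $\gamma(0)=0$, and $d\gamma$ has full support [Che26, Theorem 1.3]. The identity holds on that support [CHL18, Proposition 3].

**(F3)** For $m\in[-1,1]^N$ with $s=|m|^2$, put
$$\Theta(m)=\frac1N\sum_i\inf_{y\in\mathbb R}\big(\Phi(s,y)-m_iy\big)-\frac12\int_s^1t\gamma(t)\,dt .$$
For every $\epsilon>0$ there are $n$ and $\eta_0$ such that, w.h.p.,
$$\frac1n\sum_{a=1}^nH_W(x^a)\le H_W(m)+\Theta(m)+\epsilon$$
simultaneously for all $m$ and all $x^1,\dots,x^n\in\{\pm1\}^N$ for which every $\langle x^a,m\rangle$ and every $\langle x^a,x^b\rangle$ with $a\ne b$ differs from $|m|^2$ by less than $\eta_0$.

Fact (F3) is the upper bound in [CPS19, Theorem 8], with the infimum over order parameters evaluated at $\gamma$. By averaging over subsets of replicas, it remains true for larger $n$.

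### 4.2 The edge inequality

For $u\in\mathbb R^N$, let $\omega(u)$ be the Wasserstein-2 distance between the empirical distribution of its coordinates and $\mathcal N(0,1)$.

**Claim 6.** *If $y\in\mathbb R^N$ and $s=|y|^2\in(0,1/2]$, then*
$$\frac1N\sum_i\Phi(s,y_i)-\frac12\int_s^1t\gamma(t)\,dt\le P_*+C\big(s^5+s^2\,\omega(y/|y|)\big).$$

*Proof.* Itô's formula and the equation for $\Phi$ give
$$\mathbb E\Phi(s,B_s)-\frac12\int_s^1t\gamma(t)\,dt=P_*+\frac12\int_0^s\gamma(t)\big(t-\mathbb E\Phi_x(t,B_t)^2\big)\,dt. \tag{2}$$
By (F2), $\|Y_t-B_t\|_{L^2}\le\int_0^t\gamma(t')\sqrt{t'}\,dt'\le Ct^{5/2}$. Since $\Phi_x$ is Lipschitz, $\|\Phi_x(t,B_t)\|_{L^2}\ge\sqrt t-Ct^{5/2}$. The last integrand in (2) is therefore at most $Ct\cdot t^3$, and (2) is at most $P_*+Cs^5$.

By (F1), the function $\psi(x)=\Phi(s,x)-\Phi(s,0)-\frac12\Phi_{xx}(s,0)x^2$ is concave and satisfies $|\psi'(x)|\le C|x|^3$. Couple a uniformly random coordinate $\hat y$ of $y$ with $B_s$ so that $\|\hat y-B_s\|_{L^2}=\sqrt s\,\omega(y/|y|)$. Both variables have second moment $s$, so
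$$\mathbb E\Phi(s,\hat y)-\mathbb E\Phi(s,B_s)=\mathbb E\big[\psi(\hat y)-\psi(B_s)\big]\le\mathbb E\big[\psi'(B_s)(\hat y-B_s)\big]\le Cs^2\omega(y/|y|).\qquad∎$$

**Claim 7.** *Fix $\alpha\in(0,1]$. In a uniformly random subspace of dimension $\ell\le2\alpha N$, w.h.p. every unit vector $u$ has $\omega(u)\le C\sqrt\alpha$.*

*Proof.* Realize the subspace as the range of an $N\times\ell$ standard Gaussian matrix $\Gamma$. Let $a,b$ be Euclidean unit vectors in $\mathbb R^\ell$. Then $\mathbb E\omega(\Gamma a)=o(1)$.

The vectors $v=\Gamma(a+b)/2$ and $e=\Gamma(a-b)/2$ are independent. Given $v$, the increment
$$\omega(\Gamma a)-\omega(\Gamma b)=\omega(v+e)-\omega(v-e)$$
is an odd function of $e$, and is $2N^{-1/2}$-Lipschitz in the Euclidean norm. It is therefore subgaussian with scale $C\|a-b\|_2/\sqrt N$.

Dudley's inequality and Gaussian concentration give $\sup_a\omega(\Gamma a)\le C\sqrt\alpha$ w.h.p. Finally $\big||\Gamma a|-1\big|\le\omega(\Gamma a)$, so normalizing $\Gamma a$ at most doubles $\omega$. ∎

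Let $Q_\alpha$ be the projection onto the top $\lfloor\alpha N\rfloor$ eigenvectors of $W$.

**Claim 8.** *Fix $\alpha\in(0,1]$ and $q\in(0,1/4]$. W.h.p., every $m\in[-1,1]^N$ with $q\le|m|^2\le2q$ satisfies*
$$H_W(m)+\Theta(m)+c\,\alpha^{2/3}\,|(Q_\alpha-Q_{\alpha/2})m|^2\le P_*+C\big(q^5+q^2\sqrt\alpha\big).$$

*Proof.* We raise the top eigenvalues of $W$ to 2 and show that the maximum barely changes.

Let $\ell=\lfloor\alpha N\rfloor$ and $N'=N-\ell$, and let $\mathcal V$ be the range of $Q_\alpha$. Define $W'$ to have the same ordered eigenvectors as $W$. Its first $\ell$ eigenvalues equal 2. The others are the decreasing eigenvalues of an independent $N'\times N'$ GOE matrix, also normalized to have edge 2.

Let $\lambda(t)$ be the point above which the semicircle law has mass $t$. Then $ct^{2/3}\le2-\lambda(t)\le Ct^{2/3}$. W.h.p. and uniformly in $i$, the $i$th eigenvalue of $W$ is $\lambda(i/N)+o(1)$. For $i>\ell$, that of $W'$ is $\lambda((i-\ell)/N')+o(1)$, and $(i-\ell)/N'\le i/N$. Hence
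$$W'\succeq W+2c\,\alpha^{2/3}(Q_\alpha-Q_{\alpha/2})-o(1).$$
It remains to bound $\Xi=\sup_m\big(H_{W'}(m)+\Theta(m)\big)$ over the vectors $m$ in the claim.

The eigenbasis of $W$ is uniformly random and independent of the eigenvalues. So $\mathcal V$ is a uniformly random subspace, and given $\mathcal V$, the restriction of $W'$ to $\mathcal V^\perp$ is a GOE matrix. Write $m=g+r$ with $g\in\mathcal V$ and $r\in\mathcal V^\perp$. Then $H_{W'}(m)=|g|^2+H_{W'}(r)$.

Let $z$ be an isotropic Gaussian vector in $\mathcal V^\perp$ with $\mathbb E|z|^2=1$. For $r,r'\in\mathcal V^\perp$, the variance of $|r|\langle z,r\rangle-|r'|\langle z,r'\rangle$ exceeds that of $H_{W'}(r)-H_{W'}(r')$ by
$$\frac1{N'}\Big[\tfrac12\big(|r|^2-|r'|^2\big)^2+\big(|r||r'|-\langle r,r'\rangle\big)^2\Big]\ge0 .$$
Apply the Sudakov–Fernique inequality, adding $|g|^2+\Theta(m)$ to both processes. Replacing $z$ by $\hat z=z/|z|$ costs $o(1)$, so
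$$\mathbb E[\Xi\mid\mathcal V]\le\mathbb E\Big[\sup_m\big(\langle y,m\rangle+\Theta(m)\big)\,\Big|\,\mathcal V\Big]+o(1),\qquad y=g+|r|\hat z .$$
When $\alpha=1$, we have $r=0$ and this holds trivially with $y=m$.

Note that $|y|=|m|$. Use $y_i$ in the $i$th infimum defining $\Theta(m)$. Claim 6 then gives
$$\langle y,m\rangle+\Theta(m)\le P_*+C\big(q^5+q^2\omega(y/|y|)\big).$$
All the vectors $y$ lie in $\mathcal V+\mathbb R\hat z$, a uniformly random subspace of dimension at most $\ell+1$. By Claim 7, and because $\omega\le2$ on unit vectors, w.h.p.
$$\mathbb E[\Xi\mid\mathcal V]\le P_*+C(q^5+q^2\sqrt\alpha).$$
Gaussian concentration, conditional on $\mathcal V$, gives the same bound for $\Xi$. The $o(1)$ terms are absorbed into $Cq^5$. ∎

To transfer this to sparse graphs, we express it using bounded vectors. Let $\Pi$ be the projection orthogonal to the all-ones vector $\mathbf 1$. For an integer $K$, let $\Lambda_K$ be the set of multiples of $1/K$ in $[-K,K]$, and define
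$$\mathcal W(m)=\big\{w=\Pi v:\ v\in\Lambda_K^N,\ |w|\le2,\ \langle w,m\rangle\ge|m|/2\big\}.$$

**Claim 9.** *There are absolute constants $q_0>0$ and $C_1\ge1$ such that for each $q\le q_0$ there is $K$ for which the following holds w.h.p. If $m\in[-1,1]^N$ satisfies*
$$q\le|m|^2\le2q\quad\text{and}\quad H_W(m)+\Theta(m)\ge P_*-2q^5,$$
*then some $w\in\mathcal W(m)$ has $\langle w,(2-W)w\rangle\le C_1q^4$.*

*Proof.* Let $L$ be a large absolute constant, and let $\alpha_*$ be the power of two in $[Lq^6,2Lq^6)$. For $\alpha=1,\frac12,\dots,2\alpha_*$, Claim 8 gives
$$|(Q_\alpha-Q_{\alpha/2})m|^2\le C\big(q^5\alpha^{-2/3}+q^2\alpha^{-1/6}\big).$$
Summing these geometric series, and choosing $L$ large enough,
$$|m-Q_{\alpha_*}m|^2\le Cq\,(L^{-2/3}+L^{-1/6})\le q/2 .$$
So the unit vector $u=Q_{\alpha_*}m/|Q_{\alpha_*}m|$ satisfies $\langle u,m\rangle\ge|m|/\sqrt2$. It also satisfies $\langle u,(2-W)u\rangle\le C\alpha_*^{2/3}\le Cq^4$. By Claim 7, $\omega(u)\le Cq^3$.

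Round each coordinate of $u$ to the nearest point of $\Lambda_K$, call the result $v$, and set $w=\Pi v$. For $K$ large in terms of $q$,
$$|v-u|\le\omega(u)+\|(|B_1|-K)_+\|_{L^2}+1/K\le Cq^3 .$$
Also $|\langle u,\mathbf 1\rangle|\le\omega(u)$, so $|w-u|\le Cq^3$. For small $q_0$ this gives $w\in\mathcal W(m)$. Since $\|W\|\le2+o(1)$ w.h.p.,
$$\langle w,(2-W)w\rangle\le2\langle u,(2-W)u\rangle+10|w-u|^2+o(1)\le C_1q^4 .\qquad∎$$

## 5 Proof of Theorem 3

We need the following comparison, proved in Appendix A.

**Claim 10.** *Fix $K'\ge1$. For each $N$, let*
$$\Psi(M)=\max_{i\in\mathcal I}\ \min_{j\in\mathcal J_i}\Big(b_{ij}+\tfrac1N\operatorname{tr}(B_{ij}M)\Big),$$
*where the index sets are nonempty and have size at most $e^{K'N}$. Suppose the matrices $B_{ij}$ are symmetric, have zero row sums, and have entries bounded by $K'$ in absolute value. Then a random $D$-regular graph satisfies*
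$$|\Psi(A)-\mathbb E\Psi(W)|\le C_{K'}D^{-1/6}\quad\text{w.h.p.},$$
*where $C_{K'}$ depends only on $K'$.*

**Parameters.** Set $q=c_0k^{-3/5}$, where $c_0\le q_0$ is a small absolute constant fixed at the end. Take $K$ from Claim 9, and take $n$ and $\eta_0$ from (F3) with $\epsilon=q^5/4$. Enlarge $n$ and choose $\eta>0$ so that
$$\eta+1/n\le\min(q/2,\eta_0/3),\qquad\eta\le q^5/12 .$$

Let $\mathcal S$ be the set of tuples $(x^1,\dots,x^n)$ of cuts such that
$$|\langle x^a,x^b\rangle-3q/2|\le\eta\ \ (a\ne b),\qquad|\langle x^a,\mathbf 1\rangle|\le\eta .$$
It is nonempty for large $N$, by Claim 3 applied to independent signs. For such a tuple put $m=\frac1n\sum_ax^a$. Both $|m|^2$ and each $\langle x^a,m\rangle$ are within $\eta+1/n$ of $3q/2$. So $q\le|m|^2\le2q$, and (F3) applies to the tuple. Define
$$\Psi(M)=\max_{\mathcal S}\ \min\Big\{\frac1n\sum_aH_M(\Pi x^a)-P_*+q^5,\ \ \min_{w\in\mathcal W(m)}\langle w,(2-M)w\rangle-2C_1q^4\Big\},$$
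where the second entry is omitted if $\mathcal W(m)$ is empty. This has the form required by Claim 10, with $K'$ depending only on $k$.

**The Gaussian matrix.** W.h.p. $\|W\|\le3$, and then $|H_W(\Pi x^a)-H_W(x^a)|\le3\eta\le q^5/4$. Suppose the first entry of the minimum exceeds $-q^5/2$. Then (F3) gives $H_W(m)+\Theta(m)\ge P_*-2q^5$. By Claim 9, the second entry is at most $-C_1q^4\le-q^5/2$.

Thus $\Psi(W)\le-q^5/2$ w.h.p. Since $\Psi(W)\le\|W\|+1$ always, and $\mathbb E\|W\|^2$ is bounded, we get $\mathbb E\Psi(W)\le-q^5/2+o(1)$.

**The graph.** By Claim 10, there is $D_0(k)\ge3$ such that $\Psi(A)<0$ w.h.p. whenever $D\ge D_0$. Friedman's theorem [Fri08] states that w.h.p. all nontrivial adjacency eigenvalues have absolute value at most $2\sqrt{D-1}+o(1)$. Hence $A\preceq2$ w.h.p. Random regular graphs are also locally tree-like in probability.

Suppose Theorem 3 fails for such a $D$, with $c=c_0^5/2$. Then there is a locally tree-like sequence of graphs with $\Psi(A)<0$ and $A\preceq2$, carrying centered $k$-local distributions with $\mathbb EH_A(X)\ge P_*-q^5/2$. Pass to the subsequence given by Claim 1.

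Put $\tau=32C_1q^4$, which is at most $1/2$ for small $c_0$. Let $Q$ be the spectral projection of $A$ onto $[2-\tau,2]$. By Claim 2 and polynomial approximation, there is a polynomial $\varphi$ that dominates the indicator of $[2-\tau,2]$ on $[-\sqrt D,2]$ and has $\int\varphi f\,d\sigma\le Ck^3\tau^{3/2}$.

By Claim 1, and Chebyshev's inequality for $\langle X,\mathbf 1\rangle$, the set
$$T=\big\{x:\ H_A(x)\ge P_*-q^5,\ \ |\langle x,\mathbf 1\rangle|\le\eta,\ \ |Qx|^2\le C_2k^3q^6\big\}$$
has probability tending to one. Here $C_2$ is an absolute constant that does not depend on $c_0$. By Claim 3, $T$ contains a tuple from $\mathcal S$.

The vector $\mathbf 1$ is an eigenvector of $A$ with negative eigenvalue, so $H_A(\Pi x^a)\ge H_A(x^a)$. The first entry in $\Psi(A)$ is therefore nonnegative for this tuple, and the second must be negative. That is, some $w\in\mathcal W(m)$ has $\langle w,(2-A)w\rangle<\tau/16$.

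Since $A\preceq2$, this implies $|w-Qw|\le1/4$. Hence
$$|m|/2\le\langle w,m\rangle\le2|Qm|+|m|/4,$$
and so $|Qm|\ge|m|/8$. On the other hand, $m$ is an average of points of $T$. We conclude that
$$q/64\le|Qm|^2\le C_2k^3q^6=C_2c_0^5\,q .$$
This is false once $c_0^5<1/(64C_2)$, which proves Theorem 3. ∎

**Remark: the role of full support.** Fact (F2) enters only in Claim 6. Without it, $\gamma$ is still bounded on $[0,1/2]$, so (2) is at most $P_*+Cs^2$. The proof then goes through with $q^2$ in place of $q^5$, with $\alpha_*$ of order $q^{3/2}$, and with $\tau$ of order $q$. The last inequality becomes $q\le Ck^3q^{3/2}$. This yields Theorem 3 with the gap $c/k^{12}$.

## 6 Conclusions

No fixed locality reaches the optimum on random regular graphs of large degree, and quantum gates cannot make the gap close faster than $k^{-3}$. Several problems remain. We have not determined the optimal exponent or computed the constant $c$. For algorithms that are not symmetric, Theorem 3 covers almost all graphs, and we have not extended it to every graph of large girth. Our results also leave open the broader question of [BM21], whether classical polynomial-time algorithms match local quantum algorithms on every graph.

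## A Random regular graphs behave like Gaussian matrices

We prove Claim 10. Implicit constants depend only on $K'$. We work in the configuration model, in which the $DN$ half-edges are matched uniformly at random.

A switching of two edges changes $\Psi(A)$ by $O(1/N)$, so $\Psi(A)-\mathbb E\Psi(A)\to0$ in probability. The model is simple with probability bounded away from zero, and is then uniform [Wor99]. It therefore suffices to compare $\mathbb E\Psi(A)$ with $\mathbb E\Psi(W)$.

**Smoothing.** For $\beta\ge1$, put
$$F(M)=\frac1\beta\log\sum_i\Big(\sum_je^{-\beta(Nb_{ij}+\operatorname{tr}B_{ij}M)}\Big)^{-1}.$$
Then $|F-N\Psi|\le K'N/\beta$. Let $\partial_{uv}$ denote differentiation in the direction $E_{uv}=-(e_ue_v^\top+e_ve_u^\top)/\sqrt D$.

Since $|\operatorname{tr}B_{ij}E_{uv}|\le2K'/\sqrt D$, every mixed derivative of $F$ of order $1\le \ell\le4$ in these directions is $O(\beta^{\ell-1}D^{-\ell/2})$. The matrix $(\partial_{uv}F)_{u,v}$ is a convex combination of the matrices $-2B_{ij}/\sqrt D$, so its row and column sums vanish.

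**Interpolation.** Generate the edges one at a time, by choosing a uniform ordered pair of distinct unmatched half-edges. This gives
$$A=\sum_{t\le DN/2}E_{u_tv_t}.$$
Likewise, $W$ has the law of $\sum_{t\le DN/2}W_t$, where $W_t=\frac1N\sum_{u,v}g_{t,uv}E_{uv}$ and the $g_{t,uv}$ are independent standard Gaussians. We replace $W_t$ by $E_{u_tv_t}$ in order of increasing $t$.

At step $t$, condition on the earlier edges and the later Gaussian terms, and let $Z$ be their sum. Applying the heat equation twice gives
$$\mathbb EF(Z+W_t)=F(Z)+\frac1{2N^2}\sum_{u,v}\partial_{uv}^2F(Z)+O(\beta^3D^{-2}).$$

Suppose $h$ half-edges remain. Let $\pi_u$ be the fraction of them at vertex $u$, and put $\delta_t=\sum_u|\pi_u-1/N|$. The conditional law of $(u_t,v_t)$ is within $2/h$ of $\pi\otimes\pi$ in $\ell^1$. Because the row and column sums vanish,
$$\sum_{u,v}\pi_u\pi_v\,\partial_{uv}F=\sum_{u,v}\Big(\pi_u-\frac1N\Big)\Big(\pi_v-\frac1N\Big)\partial_{uv}F=O(\delta_t^2D^{-1/2}).$$
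Taylor's theorem now bounds $|\mathbb EF(Z+E_{u_tv_t})-\mathbb EF(Z+W_t)|$ by
$$O\Big(\frac{\delta_t^2+1/h}{\sqrt D}+\frac{\beta(\delta_t+1/h)}D+\frac{\beta^2}{D^{3/2}}+\frac{\beta^3}{D^2}\Big).$$

**Summation.** The remaining half-edges form a uniformly random set of size $h$. So $h\pi_u$ is hypergeometric, with mean $h/N$ and variance at most $h/N$. By Cauchy–Schwarz, $\mathbb E\delta_t^2\le\min(4,N/h)$. Summing over $h=2,4,\dots,DN$ and adding the smoothing error gives
$$|\mathbb E\Psi(A)-\mathbb E\Psi(W)|=O\Big(\frac1\beta+\frac{\log D+\beta^2}{\sqrt D}+\frac{\beta^3}D\Big)+o(1).$$
Taking $\beta=D^{1/6}$ proves Claim 10. ∎
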